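\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cb}{\bar c}
\newcommand{\Rh}{\widehat R}
\newcommand{\cB}{\mathcal B}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Selecting $W_LW_L$ scattering beyond the double jet tag}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analytically the selection of enhanced $W_LW_L$ scattering in the
purely leptonic $W^+W^+$ channel, at tree level and leading power, with the
decay azimuths averaged. We propose a capped version of the variable
$R_{p_T}$ which remains defined when tag jets are missing. The parton
densities cancel from its gain in sensitivity, apart from one antiquark
fraction. For a higgsless-like signal and a 50 GeV jet threshold, it improves
the weighted $S^2/B$ of $R_{p_T}$ by a factor of at least 23. We also bound
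the sensitivity of every classifier acting on doubly tagged events, even one
that knows the neutrino momenta, and show that the new variable exceeds this
bound. Adding the events with fewer than two tags to any doubly tagged
analysis is worth a factor of at least 2.1 in luminosity for this signal, and
1.7 for a small shift of the $hWW$ coupling. These figures refer to the
irreducible background and an ideal detector.
\end{abstract}

\section{Introduction}

The scattering of longitudinal $W$ bosons tests whether the observed Higgs
boson completely cancels the growth of electroweak amplitudes with energy.
Any remaining growth has to be found under a much larger rate of transverse
$W$ production. For the same-sign leptonic channel, Doroba et
al.~\cite{doroba} introduced the ratio
\begin{equation}
R_{p_T}=\frac{p_T^{l_1}\,p_T^{l_2}}{p_T^{j_1}\,p_T^{j_2}}
\end{equation}
and found by simulation that it rejects the irreducible background 2.5 times
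better than conventional cuts. They also noted that the jet threshold costs
much of the signal, and suggested investigating a single tag combined with a
search for its softer companion.

The variable has since been applied to quartic couplings~\cite{warsaw}.
Stronger discriminants have come from the matrix element method~\cite{mem}
and from neural networks~\cite{nn}. CMS uses $R_{p_T}$ as an input to a
boosted decision tree, with two jets above 50 GeV~\cite{cms}. The ATLAS
evidence for longitudinal $W$'s in this channel uses neural networks, with
jets above 65 and 35 GeV~\cite{atlas}. The best performance attainable on a
given sample is characterized by optimal observables and Fisher
information~\cite{optimal,geometry}, as recently worked out for polarization
measurements in Ref.~\cite{bh}. To pass that limit one has to enlarge the
sample.

Dropping a tag is an old idea. Early same-sign studies used no forward
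tag~\cite{bagger,ck}, single tagging was developed for Higgs
searches~\cite{single}, and a recent $W^\pm W^\pm H$ search keeps events with
a missing jet~\cite{wwh}. The link between jet $p_T$ and $W$ polarization is
also well known~\cite{dawson,bjp}. What we add is an explicit upper bound for
all doubly tagged analyses, a simple variable that passes it, and a
cancellation of the parton densities that makes the comparison analytic. No
simulation is used. All our numbers are evaluated from the formulas given
below.

\section{Signal and background definitions}
\label{sec:def}

We consider $pp\to jjW^+W^+\to jj\,l^+\nu\,l^+\nu$. Let $\kappa_W$ rescale the
$hWW$ coupling and put $\delta=1-\kappa_W^2$, so that $\delta=1$ is the
higgsless case. With the subtraction prescription of
Refs.~\cite{bagger,doroba},
\begin{equation}
dS=d\sigma(\delta)-d\sigma(0),\qquad dB=d\sigma(0).
\end{equation}
Write $m=m_W$ and let $P$ be the transverse momentum of an outgoing $W$. Our
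results are statements about the cross section in the following setting.
\begin{itemize}
\item We work at tree level and at leading power in $m/P$ and $p_T^j/P$. The
full dependence on $p_T^j/m$ and on the jet azimuths is kept.
\item The $W$'s are on shell, and each decay is averaged over its azimuth
around the $W$ direction. Final helicities then add incoherently. At leading
power the lepton momenta do not depend on these azimuths.
\item The detector is ideal, except that jets with $p_T^j<p_0$ are not seen.
A jet above $p_0$ is called a tag.
\end{itemize}

An analysis assigns a weight $w$ to each event. Its figure of merit is
\begin{equation}
Z^2[w]=\frac{\left(\int w\,dS\right)^2}{\int w^2\,dB}.
\end{equation}
This equals $S^2/B$ for a cut, and $\sum_iS_i^2/B_i$ for optimally weighted
bins of a classifier output. Ratios of $Z^2$ are ratios of equivalent
luminosities. We need two standard consequences of the Cauchy--Schwarz
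inequality~\cite{optimal}. First, for any $w$ supported on a sample
$\mathcal T$,
\begin{equation}
Z^2[w]\le\int_{\mathcal T}\Big(\frac{dS}{dB}\Big)^2dB .
\label{eq:cs}
\end{equation}
The ratio $dS/dB$ may be taken differential in unobserved variables as well.
Second, the values of $Z^2$ for disjoint samples add, once each weight is
rescaled by its own $\int w\,dS/\int w^2dB$.

\section{Emission, scattering and decay of longitudinal and transverse $W$'s}
\label{sec:prod}

Let a quark with proton momentum fraction $\xi$ give a fraction $x$ of its
momentum to a $W$ of helicity $\lambda$. Put $y=1-x$ and $q=(p_T^j/m)^2$. The
emission probability is $(g^2/32\pi^2)K_\lambda\,dq\,dx/x$,
with~\cite{dawson,borel}
\begin{equation}
K_0=\frac{2y^2}{(q+y)^2},\qquad K_-=\frac{q}{(q+y)^2},\qquad K_+=y^2K_- .
\end{equation}
For antiquarks $K_+$ and $K_-$ are interchanged. We use the factorization
derived in Ref.~\cite{borel}: at leading power the complete amplitude is a
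sum, over the helicities of the incoming $W$'s, of emission amplitudes times
on-shell $WW$ amplitudes. Up to phase conventions, an emission amplitude is
proportional to $\sqrt{K_\lambda}\,e^{i\lambda\phi}$, where $\phi$ is the jet
azimuth.

For the hard process $W_1^+W_2^+\to W_3^+W_4^+$ define
\begin{equation}
c=-\frac{\hat u}{\hat s},\qquad \cb=1-c,\qquad
\gamma=c\cb=\frac{P^2}{\hat s}=\frac1{4\cosh^2(\Delta\eta_{ll}/2)} .
\end{equation}
The scattering angle is thus measured by the leptons, and $0<\gamma\le1/4$.
The amplitudes that survive at high energy are the Yang--Mills, scalar Compton
and Goldstone boson amplitudes. For $\lambda=\pm$ they are
\begin{gather}
\mathcal M_{\lambda\lambda\to\lambda\lambda}=-\frac{2g^2\hat s^2}{\hat t\hat u},
\qquad
\mathcal M_{\lambda,-\lambda\to\lambda,-\lambda}=-\frac{2g^2\hat u}{\hat t},
\qquad
\mathcal M_{\lambda0\to\lambda0}=\mathcal M_{0\lambda\to0\lambda}
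=\frac{g^2\hat s}{\hat t},\nonumber\\
\mathcal M_{00\to00}=\frac{g^2+g'^2}{4}
\Big(\frac{\hat s-\hat u}{\hat t}+\frac{\hat s-\hat t}{\hat u}\Big)
-\frac{2m_h^2}{v^2}-\delta\,\frac{\hat s}{v^2}.
\end{gather}
Interchanging the final helicities interchanges $\hat t$ and $\hat u$. Writing
$\mathcal M=-g^2A/\gamma$, the three amplitudes in the first line have $A=2$,
$2c^2$ and $c$. The longitudinal one has
\begin{equation}
A=A_0+\frac{\delta P^2}{4m^2},\qquad
A_0=\frac{(1-\gamma)m_Z^2+\gamma m_h^2}{2m^2}=0.644+0.566\,\gamma .
\label{eq:A0}
\end{equation}
Relative phases between different helicity amplitudes will not matter.
Finally, the leptons have transverse momenta $z_3P$ and $z_4P$, with
distributions
\begin{equation}
D_+=3z^2,\qquad D_0=6z(1-z),\qquad D_-=3(1-z)^2 .
\end{equation}

Let $d\sigma_0$ be the longitudinal cross section with $A$ replaced by one.
Since $d\hat\sigma/dc\propto|\mathcal M|^2/\hat s$,
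\begin{equation}
d\sigma_0\propto\frac{dc}{\gamma P^2}\,D_0(z_3)D_0(z_4)\,dz_3dz_4
\prod_{i=1,2}f(\xi_i)\,d\xi_i\,\frac{dx_i}{x_i}\,K_0(y_i,q_i)\,dq_i\,
\frac{d\phi_i}{2\pi},
\end{equation}
where $f$ is the summed density of all partons that can emit a $W^+$. We write
\begin{equation}
dS=\Gamma(\gamma)\,P^{2k}\,d\sigma_0,\qquad dB=r\,d\sigma_0 .
\end{equation}
Squaring Eq.~(\ref{eq:A0}) gives two cases of interest. The term linear in
$\delta$ has $k=1$, and the maximum of $Z^2/\delta^2$ is then the Fisher
information on $\delta$ at the Standard Model point. The quadratic term has
$k=2$ and dominates the higgsless signal before unitarization. The
interference with four-derivative Goldstone couplings also has $k=2$. Our
bounds hold for any $\Gamma$.

To compute $r$, put $V=q/y$ and $\zeta=\ln[z/(1-z)]$. Let $h=\ln y$ for a
quark and $h=-\ln y$ for an antiquark. Then $K_\pm/K_0=Ve^{\pm h}/2$ and
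$D_\pm/D_0=e^{\pm\zeta}/2$. Summing over final helicities,
\begin{equation}
r=r_0+r_1\,[1+\alpha_1\cos(\phi_1-\chi_1)]
     +r_2\,[1+\alpha_2\cos(2\phi_1-\chi_2)],
\label{eq:r}
\end{equation}
where
\begin{align}
r_0&=A_0^2+\tfrac12V_1V_2\cosh(\zeta_3+\zeta_4+h_1+h_2),\nonumber\\
r_1&=\tfrac12V_1\,[c^2\cosh(\zeta_3+h_1)+\cb^2\cosh(\zeta_4+h_1)]\nonumber\\
   &\quad+\tfrac12V_2\,[c^2\cosh(\zeta_4+h_2)+\cb^2\cosh(\zeta_3+h_2)],
\label{eq:r012}\\
r_2&=\tfrac12V_1V_2\,[c^4\cosh(\zeta_3-\zeta_4+h_1-h_2)
      +\cb^4\cosh(\zeta_3-\zeta_4-h_1+h_2)].\nonumber
\end{align}
Here $r_0$ collects the final states $00$, $++$ and $--$, each of which comes
from a single initial state. A mixed final state ($r_1$) comes from two initial
states whose $\lambda_1$ differ by one. For opposite transverse helicities
($r_2$) they differ by two. This explains the harmonics in Eq.~(\ref{eq:r}).
The quantities $\alpha_{1,2}$ and $\chi_{1,2}$ do not depend on $\phi_1$, and
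$|\alpha_{1,2}|\le1$ because each contribution is nonnegative.

These expressions show why $R_{p_T}$ works. Since $r\ge q_1q_2/2$, the
quadratic signal obeys
\begin{equation}
\frac{dS}{dB}\le\frac{\delta^2}{8}
\bigg(\frac{P^2}{p_T^{j_1}p_T^{j_2}}\bigg)^2 ,
\end{equation}
and the bracket is $R_{p_T}$ with the leptons replaced by their parent $W$'s.
They also show its weakness. When one jet becomes soft, $R_{p_T}$ diverges,
whereas $r$ stays above $A_0^2$. Such events deserve a large but finite
weight, and assigning one does not require finding the jet. We therefore
propose
\begin{equation}
\Rh=\frac{p_T^{l_1}\,p_T^{l_2}}
{\max(p_T^{j_1},p_0)\,\max(p_T^{j_2},p_0)},
\end{equation}
in which a missing jet contributes $p_0$. The corresponding weights are
\begin{equation}
w_k=(p_T^{l_1}p_T^{l_2})^k\,\psi(q_1)\psi(q_2),\qquad
\psi(q)=\min(1,\tau/q),\qquad\tau=p_0^2/m^2 .
\label{eq:w}
\end{equation}
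Thus $w_2\propto\Rh^2$, which reduces to $R_{p_T}^2$ on doubly tagged events.
The weight $w_1$ is its counterpart for the linear signal.

The three integrals $\int w_k\,dS$, $\int w_k^2\,dB$ and $\int(dS/dB)^2dB$ all
depend on the hard scale through the same combination $P^{4k}d\sigma_0$. At
collider energy $\sqrt s$ we have $P^2=\gamma s\,\xi_1\xi_2x_1x_2$, so the
$\xi$ integrations factor out:
\begin{equation}
\int_{\xi_1,\xi_2}P^{4k}d\sigma_0=N(\gamma)\,dc\;D_0(z_3)D_0(z_4)\,dz_3dz_4
\prod_id\mu(x_i)\,K_0\,dq_i\,\frac{d\phi_i}{2\pi},
\label{eq:fact}
\end{equation}
\begin{equation}
d\mu=k(2k-1)\,x^{2k-2}dx,\qquad
N\propto\gamma^{2k-2}s^{2k-1}\Big(\int_0^1\xi^{2k-1}f\,d\xi\Big)^2 .
\end{equation}
The measure $d\mu\,K_0\,dq$ has unit mass. Every sensitivity below has the
form $\int F(\gamma)\,d\Omega$ with the common measure
$d\Omega=\Gamma^2N\,dc$. An inequality between two functions $F$ therefore
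holds for any shape of the parton densities and any cut on $\Delta\eta_{ll}$.

The only remaining input is the fraction $\epsilon$ of the moment
$\int\xi^{2k-1}f\,d\xi$ carried by antiquarks. As representative values for
the proton we take
\begin{equation}
\epsilon=0.25\quad(k=1),\qquad\epsilon=0.04\quad(k=2).
\label{eq:eps}
\end{equation}

\section{Reducible background}
\label{sec:red}

Jet tags also suppress $WZ$ production with a lost lepton, nonprompt leptons
and charge misidentification. We do not calculate these backgrounds, and they
can be important. In the untagged analysis of Ref.~\cite{ck}, lost leptons
roughly doubled the background. Our weight suppresses the irreducible part
further, so their relative size could be considerably larger here.

Their effect is simple to include. Suppose that, for events with $n$ tags, the
reducible contribution to $\int w_k^2\,dB$ is at most $\rho_n$ times the
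irreducible one at every $\gamma$. The $Z^2$ of that class is then reduced by
at most a factor $1+\rho_n$. The upper bound of the next section stays valid,
since extra background can only lower the right side of Eq.~(\ref{eq:cs}).

\section{The same-sign $WW$ channel with two tags}
\label{sec:two}

Let $\av{\cdot}$ denote the average in the measure (\ref{eq:fact}), at fixed
$c$ and conditional on $q_1,q_2>\tau$. The two quark lines, the two decays and
the azimuths are independent in this measure. Define
\begin{equation}
\nu=\int d\mu\int_\tau^\infty K_0\,dq,\qquad \bar V=\av{1/V}^{-1}.
\end{equation}
By Eq.~(\ref{eq:cs}), any doubly tagged analysis has
$Z^2\le\int\nu^2\av{1/r}\,d\Omega$. We bound $\av{1/r}$ in three steps.

The first step removes the azimuth. With weights $r_j/(r_1+r_2)$, $j=1,2$,
Eq.~(\ref{eq:r}) is a convex combination of the two functions
$r_0+(r_1+r_2)[1+\alpha_j\cos(j\phi_1-\chi_j)]$. The mean of
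$1/(a+b\cos\phi)$ is $(a^2-b^2)^{-1/2}$. Convexity of $1/r$ and
$|\alpha_j|\le1$ therefore give
\begin{equation}
\int\frac{d\phi_1}{2\pi}\,\frac1r\le\frac1{\sqrt{r_0\,r'}},\qquad
r'=r_0+2r_1+2r_2 .
\end{equation}
By Cauchy--Schwarz, $\av{1/r}^2\le\av{1/r_0}\av{1/r'}$.

The second step treats the decays. The density of $\zeta$ is
$\frac38\cosh^{-4}(\zeta/2)$. A convolution of two even functions that
decrease away from zero is largest at zero. Hence, for any shift $b$,
\begin{equation}
\Big\langle\frac1{\cosh(\zeta+b)}\Big\rangle
\le\int_0^1\frac{12z^2(1-z)^2}{z^2+(1-z)^2}\,dz=\frac{3\pi}2-4<0.7124 .
\label{eq:s1}
\end{equation}
For two decays we use Poisson summation,
\[
\frac1{\cosh u}\le\sum_{n\in\mathbb Z}\frac1{\cosh(u+4\pi n)}
=\frac14\sum_{j\in\mathbb Z}\frac{e^{iju/2}}{\cosh(\pi j/4)},
\]
together with the beta integral
$\varphi(\omega)=\av{e^{i\omega\zeta}}=(1+\omega^2)\pi\omega/\sinh\pi\omega$.
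This gives
\begin{equation}
\Big\langle\frac1{\cosh(\zeta_3\pm\zeta_4+b)}\Big\rangle
\le\frac14+\frac12\sum_{j\ge1}\frac{\varphi(j/2)^2}{\cosh(\pi j/4)}<0.592 .
\label{eq:s2}
\end{equation}
The first four terms of the sum are $0.5496$, $0.1180$, $0.0142$ and
$0.0012$, and the remainder is below $10^{-4}$.

The third step combines the terms of Eq.~(\ref{eq:r012}). For positive
variables the harmonic mean $H[X]=\av{1/X}^{-1}$ satisfies
$H[X+Y]\ge H[X]+H[Y]$. To see this, average the inequality
\[
\frac1{X+Y}\le\frac{\theta^2}X+\frac{(1-\theta)^2}Y,\qquad
\theta=\frac{H[X]}{H[X]+H[Y]} .
\]
Apply Eqs.~(\ref{eq:s1}) and (\ref{eq:s2}) at fixed quark variables, and then
average over those variables. Each term $\frac12V_i\cosh(\dots)$ has harmonic
mean at least $\frac12T_1$, and each term $\frac12V_1V_2\cosh(\dots)$ at least
$T_2$, where
\begin{equation}
T_1=\bar V/0.7124,\qquad T_2=\bar V^2/1.184 .
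\end{equation}
We have $c^2+\cb^2=1-2\gamma$ and $c^4+\cb^4=1-4\gamma+2\gamma^2$. Dropping
positive terms of order $\gamma^2$, we obtain
\begin{align}
H[r_0]&\ge E=0.4147+0.729\,\gamma+T_2,\nonumber\\
H[r']&\ge E'=E+2(1-2\gamma)T_1+2(1-4\gamma)T_2 .
\end{align}
Consequently, \emph{every analysis of the doubly tagged sample obeys}
\begin{equation}
Z^2\le\int U\,d\Omega,\qquad U(\gamma)=\frac{\nu^2}{\sqrt{EE'}} .
\label{eq:U}
\end{equation}
In the setting of Section~\ref{sec:def} this covers any cut on $R_{p_T}$, any
neural network and the exact likelihood ratio. It holds even if the classifier
is given the neutrino momenta and the quark flavors.

\section{The same-sign $WW$ channel without the double tag}
\label{sec:all}

Our selection is:
\begin{itemize}
\item two positive leptons,
\item any number $n=0,1,2$ of jets above $p_0$,
\item the weight $w_k$ of Eq.~(\ref{eq:w}), rescaled at each $\Delta\eta_{ll}$
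as in Section~\ref{sec:def}.
\end{itemize}
The weight does not depend on the jet azimuths, so the cosines in
Eq.~(\ref{eq:r}) average to zero. All integrals then reduce to those for a
single quark line,
\[
u_\lambda=\int\! d\mu\!\int_0^\tau\! K_\lambda\,dq,\qquad
v_\lambda=\int\! d\mu\!\int_\tau^\infty\!\psi^2K_\lambda\,dq,\qquad
\sigma=\int\! d\mu\!\int_\tau^\infty\!\psi K_0\,dq .
\]
Put $L=\ln(1+y/\tau)$, $J=L-y/(y+\tau)$ and $J'=\ln(1+\tau/y)-\tau/(y+\tau)$.
Integration over $q$ gives
\begin{gather}
u_0=1-\nu=\int\frac{2y\tau\,d\mu}{y+\tau},\qquad
u_-=\int J'd\mu,\qquad u_+=\int y^2J'd\mu,\nonumber\\
\sigma=2\tau\!\int\! J\,d\mu,\qquad v_+=\frac{\tau\sigma}2,\qquad
v_-=\tau^2\!\int\!\frac{J}{y^2}\,d\mu,\qquad
\frac\nu{\bar V}=2\!\int\! yJ\,d\mu,\label{eq:ints}\\
v_0=2\tau^2\int\Big(\frac1\tau+\frac1{y+\tau}-\frac{2L}y\Big)d\mu .\nonumber
\end{gather}
Here $d\mu=dy$ for $k=1$ and $d\mu=6(1-y)^2dy$ for $k=2$. Let
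$I_j=\int_0^1y^jdy/(y+\tau)$, so that $I_0=\ln(1+1/\tau)$ and
$I_j=1/j-\tau I_{j-1}$. The remaining integrals follow from
\begin{gather*}
\int_0^1y^jL\,dy=\frac{I_0-I_{j+1}}{j+1},\qquad
\int_0^1y^jJ'dy=\frac{\ln(1+\tau)-j\tau I_j}{j+1}\qquad(j\ge0),\\
\int_0^1\frac Ly\,dy=-\mathrm{Li}_2(-1/\tau),\qquad
\int_0^1\frac J{y^2}\,dy=\frac1\tau-I_0 .
\end{gather*}
Their values are listed in Table~\ref{tab:ints}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c||c|c|c|c|c|c|c|c|}
\hline
$k$&$p_0$ [GeV]&$u_0$&$u_-$&$u_+$&$\sigma$&$v_0$&$v_-$&$v_+$&$\bar V$\\
\hline\hline
1&50&0.3916&0.3271&0.0306&0.2047&0.1136&0.1958&0.0396&1.672\\
2&50&0.5260&1.3584&0.0362&0.1789&0.1046&0.5783&0.0346&2.338\\
1&30&0.1967&0.1302&0.0062&0.1913&0.0921&0.0984&0.0133&0.894\\
2&30&0.3033&0.6271&0.0088&0.2015&0.1054&0.3560&0.0140&1.196\\
2&10&--&--&--&0.1015&0.0374&0.0726&0.00079&--\\
\hline
\end{tabular}
\caption{The integrals (\ref{eq:ints}). The three thresholds correspond to
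$\tau=0.387$, $0.139$ and $0.0155$. Entries that are not needed are omitted.}
\label{tab:ints}
\end{table}

The signal involves the decay moment $d=\int z^kD_0\,dz$, equal to $1/2$ for
$k=1$ and $3/10$ for $k=2$. The background involves
$d_\lambda=\int z^{2k}D_\lambda\,dz$:
\[
(d_+,d_0,d_-)=\big(\tfrac35,\tfrac3{10},\tfrac1{10}\big)\quad(k=1),\qquad
(d_+,d_0,d_-)=\big(\tfrac37,\tfrac17,\tfrac1{35}\big)\quad(k=2).
\]
The hard process only permutes helicities, so each decay moment can be
attached to a quark line. For an untagged line define
\begin{equation}
a_0=d_0u_0,\qquad a_\pm=d_\pm[(1-\epsilon)u_\pm+\epsilon u_\mp].
\end{equation}
For a tagged line define $b_\lambda$ in the same way, with $v$ in place of $u$.
Two lines $a$ and $b$ contribute to $\int w_k^2\,dB$, in units of $N\,dc$,
\begin{align}
\cB(a,b)={}&A_0^2\,a_0b_0+(1-2\gamma)\,[a_0(b_++b_-)+b_0(a_++a_-)]\nonumber\\
&+4(a_+b_++a_-b_-)+4(1-4\gamma+2\gamma^2)(a_+b_-+a_-b_+).
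\label{eq:B}
\end{align}
The class with $n$ tags therefore has $Z^2=\int F_n\,d\Omega$, where
\begin{equation}
F_0=\frac{d^4u_0^4}{\cB(a,a)},\qquad
F_1=\frac{2d^4u_0^2\sigma^2}{\cB(a,b)},\qquad
F_2=\frac{d^4\sigma^4}{\cB(b,b)} .
\label{eq:F}
\end{equation}
If $w_k$ is applied to all events without separating the classes, the result is
\begin{equation}
\widehat F=\frac{d^4(u_0+\sigma)^4}{\cB(a+b,a+b)} .
\end{equation}

We first compare $\Rh$ with $R_{p_T}$. For $k=2$ the weight $\Rh^2$ gives
$\widehat F$ and the weight $R_{p_T}^2$ gives $F_2$. Their reciprocals are the
quadratic polynomials in Table~\ref{tab:R}. At a common threshold of 50 GeV
the gain exceeds 23 at every angle. It is still a factor of 3 if $R_{p_T}$ may
use jets down to 10 GeV, the threshold of Ref.~\cite{doroba}, while $\Rh$ sees
none below 50 GeV.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c||c|c|}
\hline
Variable&$p_0$ [GeV]&$1/F$&Gain of $\Rh$, all $\gamma$\\
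\hline\hline
$\Rh$&50&$38.8-70.9\gamma+27.8\gamma^2$&--\\
$R_{p_T}$&50&$929-1751\gamma+750\gamma^2$&$\ge23$\\
$R_{p_T}$&30&$196.2-363\gamma+144\gamma^2$&$\ge5.0$\\
$R_{p_T}$&10&$116.9-181\gamma+69\gamma^2$&$\ge3.0$\\
\hline
\end{tabular}
\caption{The two variables, with their squares used as weights, for $k=2$.}
\label{tab:R}
\end{table}

These ratios hold for weights with any shape of $f$. They also hold for plain
cuts in the scaling model $f\propto\xi^{-2k}$. There $P^{4k}d\sigma_0$ is
uniform in $\ln P$. Writing $w=P^{2k}\omega$, a cut $w>w_0$ gives
$S\propto\overline{\omega}/(2kw_0)$ and
$B\propto\overline{r\omega^2}/(4kw_0^2)$, where the bar is the average in the
measure (\ref{eq:fact}). Hence $S^2/B\propto F/k$ for every $w_0$.

We now compare with the best possible doubly tagged analysis. It suffices to
do so at $\gamma=0$ and $\gamma=1/4$. Indeed, $E$ and $E'$ are positive and
linear in $\gamma$, so $\sqrt{EE'}$ is concave, while $\cB$ is convex. An
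inequality $F_n\ge CU$ with constant $C>0$ thus states that a concave function
is nonnegative, and it holds on the interval if it holds at both ends. The
same applies to $\widehat F$. The endpoint values are in Table~\ref{tab:F}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c||c|c|c|c||c|c|}
\hline
$k$&$p_0$ [GeV]&$10^3F_0$&$10^3F_1$&$10^3F_2$&$10^3U$&$F_0/U$&$F_1/U$\\
\hline\hline
1&50&25.6, 37.9&23.5, 36.2&5.33, 8.13&63.6, 93.5&$\ge0.40$&$\ge0.36$\\
2&50&17.0, 28.2&8.59, 15.0&1.08, 1.86&21.9, 33.7&$\ge0.77$&$\ge0.39$\\
1&30&9.96, 14.1&25.6, 38.2&16.3, 24.8&278, 360&$\ge0.035$&$\ge0.092$\\
2&30&9.13, 14.3&13.7, 22.9&5.10, 8.74&140, 194&$\ge0.065$&$\ge0.097$\\
\hline
\end{tabular}
\caption{The sensitivities (\ref{eq:F}) and the bound (\ref{eq:U}). Each pair
gives the values at $\gamma=0$ and $\gamma=1/4$. The last two columns hold for
all $\gamma$.}
\label{tab:F}
\end{table}

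For $k=2$ and $p_0=50$ GeV, Table~\ref{tab:R} gives $10^3\widehat F=25.8$ and
$43.9$ at the endpoints. Therefore
\begin{equation}
\widehat F\ge1.17\,U ,
\end{equation}
and \emph{the single weight $\Rh^2$ outperforms every classifier restricted to
two tags}.

More is gained by keeping an existing classifier. Let it reach $Z^2_{\rm tag}$
on the doubly tagged sample, and add the classes $n=0,1$ with the weight $w_k$.
By additivity and Eq.~(\ref{eq:U}), \emph{for every such classifier} and
$p_0=50$ GeV,
\begin{equation}
\frac{Z^2_{\rm total}}{Z^2_{\rm tag}}\ \ge\
\begin{cases}
1+\dfrac{0.40}{1+\rho_0}+\dfrac{0.36}{1+\rho_1},&k=1,\\[3mm]
1+\dfrac{0.77}{1+\rho_0}+\dfrac{0.39}{1+\rho_1},&k=2.
\end{cases}
\label{eq:main}
\end{equation}
Against the irreducible background alone, the guaranteed gains are $1.76$ and
$2.16$. If one tag is still required, they are $1.36$ and $1.39$. For
$p_0=30$ GeV, where the doubly tagged sample contains that of
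Ref.~\cite{atlas}, the full gains are at least $1.12$ and $1.16$.

The comparisons with $U$ also hold for antiquark fractions below those in
Eq.~(\ref{eq:eps}). The coefficient of $\epsilon^2$ in $\cB$ is a positive
multiple of $d_+^2+d_-^2-2(c^4+\cb^4)d_+d_-\ge0$, so $\cB$ is convex in
$\epsilon$. With the entries of Table~\ref{tab:ints}, none of the four terms
of Eq.~(\ref{eq:B}) is larger at $\epsilon=0$ than at the quoted value. The
bound $U$ does not depend on $\epsilon$.

\section{Discussion and outlook}

At leading power, a double tag at 50 GeV discards more than half of the
attainable $S^2/B$ for a higgsless-like signal, and more than 40\% of the
Fisher information on the $hWW$ coupling. A better classifier cannot make up
this loss. The capped weights recover at least that much, and they need no
identification of the soft companion jet envisaged in Ref.~\cite{doroba}. The
comparison favors the doubly tagged analysis, which is granted the neutrino
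momenta, while our weights use only visible quantities.

These results are not a forecast of LHC event counts, and they cannot be
multiplied into the simulated $S/B$ of Ref.~\cite{doroba}. Power corrections
to the effective $W$ approximation can be sizable~\cite{borel}, and the
approximation is poor for standard LHC tagging selections~\cite{dittmaier}.
Our weights emphasize large $P$ and soft jets, where it is best justified, but
we have not bounded the corrections at 14 TeV. QCD radiation, lepton
acceptance and unitarization are omitted. For $k=2$ the weight reaches a
sparsely populated tail, where $S^2/B$ is a figure of merit and not a Poisson
significance. The bound (\ref{eq:U}) also leaves out correlations with the
decay azimuths, which a classifier could partly access through the lepton
acoplanarity at order $m/P$.

We claim no gain for the opposite-sign channel, where $q\bar q\to W^+W^-$
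needs no jets. Nor do our numbers apply to $W^-W^-$, where the dominant
transverse helicity gives hard leptons, or to the Standard Model $W_LW_L$
rate, which is concentrated at small $P$.

The main experimental unknowns are $\rho_0$ and $\rho_1$. Estimating them, for
instance from trilepton samples weighted with $w_k$, would show how much of
the gain (\ref{eq:main}) survives. The singly tagged class is the natural
place to begin, since its remaining jet can still be required to be forward.

\end{document}
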